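\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{\bf Definition}

\begin{document}

\title[Cores of integral Hankel operators]{Cores of unbounded integral Hankel operators: a short proof}
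\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short, self-contained proofs of the theorems of Pushnitski and Treil on the domains and essential self-adjointness of unbounded integral Hankel operators. In the positive semi-definite case, the proof amounts to testing a deficiency vector against the difference of two of its own shifts.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec.a}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Foreword}
An unbounded Hankel operator can be obtained by closing its restriction to test functions, by taking the largest domain that its formula allows, or, if it is positive, from its quadratic form. Building on the work of Yafaev \cite{Ya}, Pushnitski and Treil \cite{PT} showed that for integral Hankel operators on the half-line these constructions agree. This note proves their theorems, in the same generality, by a shorter and more elementary argument.

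\subsection{Integral Hankel operators}
Let $\bbR_+=(0,\infty)$ and $L^2=L^2(\bbR_+)$, with the norm $\norm{\cdot}$ and the inner product $\jap{\cdot,\cdot}$, linear in the first argument. We call a measurable function $h:\bbR_+\to\bbC$ \emph{square integrable at infinity} if
\begin{equation}
\int_a^\infty\abs{h(t)}^2\dd t<\infty\quad\text{for all }a>0.
\label{a1}
\end{equation}
For such $h$ and for $f\in L^2$, the integral
\[
(\calH_hf)(t)=\int_0^\infty h(t+s)f(s)\dd s,\quad t>0,
\]
converges absolutely and defines a locally bounded function on $\bbR_+$, which need not lie in $L^2$. We use two spaces of test functions, both dense in $L^2$:
\[
\calD=C^\infty_{\mathrm{comp}}(\bbR_+),\qquad
\calD_0=\Bigl\{g\in\calD:\int_0^\infty g(t)\dd t=0\Bigr\}=\{\varphi':\varphi\in\calD\}.
\]
A \emph{core} of a closed operator is a subspace of its domain that is dense in the graph norm. A self-adjoint operator is essentially self-adjoint precisely on its cores. Finally, $S_a$ is the right shift by $a>0$ in $L^2$: $(S_af)(t)=f(t-a)$, with $f$ extended by zero to $t\leq0$. Its adjoint is $(S_a^*f)(t)=f(t+a)$.

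\subsection{Earlier work: the positive case}
Berg and Szwarc \cite{BS} found a core for the Hankel matrix of moments of a measure on $(-1,1)$. Their key observation is that the matrix becomes bounded when the measure is multiplied by $1-x^2$.

In \cite{PT} this idea is carried over to the half-line, where the measure may be infinite. Finite measures are treated first, by means of the Carleson condition and a differential equation for a deficiency vector. A general measure is then split into two parts, the domains of the resulting three operators are compared, and an approximation by shifts joins the pieces. The form domain is identified beforehand by a separate argument of the same kind. More recently, Ma, Lu and Zu \cite{MLZ} used exponential cutoffs of a finite measure to obtain analogous results for Helson matrices.

\subsection{Earlier work: the non-self-adjoint case}
G\'erard and Pushnitski \cite{GP1} proved that the minimal and maximal realisations of a Hankel matrix with square-summable rows coincide. Their proof rests on Timotin's description \cite{Ti} of the invariant subspaces of $S\oplus S^*$, where $S$ is the unilateral shift; this description comes from the Sz.-Nagy--Foias theory. The matrix-valued extension by Gu, Li and Ma \cite{GLM} follows the same route. The non-self-adjoint theorem of \cite{PT} is deduced from the half-plane counterpart \cite[Theorem~3.1]{GP2} of the result of \cite{GP1}.

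None of the results mentioned in this section is used in our proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec.b}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorems~\ref{thm.1}--\ref{thm.4} below are Theorems~2.1--2.4 of \cite{PT}; only the proofs are new.

\subsection{The quadratic form}
Let $\calM$ be the class of positive Borel measures $\mu$ on $\bbR_+$ such that
\[
h_\mu(t):=\int_0^\infty e^{-tx}\dd\mu(x)<\infty\quad\text{for all }t>0.
\]
We write $\calL f(x)=\int_0^\infty e^{-tx}f(t)\dd t$ for the Laplace transform of $f\in L^2$. By Cauchy--Schwarz,
\begin{equation}
\abs{\calL f(x)}\leq(\calL\abs{f})(x)\leq\frac{\norm{f}}{\sqrt{2x}},\quad x>0.
\label{b1}
\end{equation}
For $\mu\in\calM$, put
\[
Q_\mu[f,g]=\int_0^\infty\calL f\,\overline{\calL g}\dd\mu,\qquad
\Dom Q_\mu=\{f\in L^2:\calL f\in L^2(\mu)\}.
\]

\begin{theorem}\label{thm.1}
Let $\mu\in\calM$.
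\begin{enumerate}[\rm(i)]
\item The form $Q_\mu$ is closed, and its domain contains $\calD$.
\item $\calD$ is dense in $\Dom Q_\mu$ in the form norm $(\norm{f}^2+Q_\mu[f,f])^{1/2}$.
\end{enumerate}
\end{theorem}

Under a growth restriction on $\mu$, this goes back to \cite[Theorem~3.10]{Ya}.

\begin{definition*}
$\Gamma_\mu$ is the self-adjoint operator associated with the closed form $Q_\mu$.
\end{definition*}

We recall what this means \cite[Section~VI.2.1]{Kato}. One has $g\in\Dom\Gamma_\mu$ and $\Gamma_\mu g=G$ if and only if $g\in\Dom Q_\mu$ and $Q_\mu[g,f]=\jap{G,f}$ for all $f\in\Dom Q_\mu$. Furthermore, $\Gamma_\mu\geq0$ and $\Dom\Gamma_\mu$ is dense in $\Dom Q_\mu$ in the form norm.

\subsection{Operator domains: kernels square integrable at infinity}

\begin{theorem}\label{thm.2}
Let $\mu\in\calM$, and suppose that $h_\mu$ satisfies \eqref{a1}.
\begin{enumerate}[\rm(i)]
\item A function $f\in L^2$ belongs to $\Dom\Gamma_\mu$ exactly when $\calH_{h_\mu}f\in L^2$, and then $\Gamma_\mu f=\calH_{h_\mu}f$.
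\item $\calD$ is a core of $\Gamma_\mu$.
\end{enumerate}
\end{theorem}

\subsection{The non-self-adjoint case}
For a complex-valued $h$ satisfying \eqref{a1}, define the maximal operator
\[
\Gamma_hf=\calH_hf,\qquad\Dom\Gamma_h=\{f\in L^2:\calH_hf\in L^2\}.
\]

\begin{theorem}\label{thm.3}
Let $h$ satisfy \eqref{a1}. Then:
\begin{enumerate}[\rm(i)]
\item $\Gamma_h$ is closed;
\item $\calD$ is a core of $\Gamma_h$;
\item $\Gamma_h^*=\Gamma_{\overline h}$.
\end{enumerate}
\end{theorem}

\subsection{Operator domains: arbitrary measures in $\calM$}
If $h_\mu$ decays slowly, $\Dom\Gamma_\mu$ need not contain $\calD$. However, the derivative
\[
h_\mu'(t)=-\int_0^\infty xe^{-tx}\dd\mu(x)
\]
always satisfies \eqref{a1}; see \eqref{c1} below.

\begin{theorem}\label{thm.4}
Let $\mu\in\calM$.
\begin{enumerate}[\rm(i)]
\item A function $f\in L^2$ belongs to $\Dom\Gamma_\mu$ exactly when there is $G\in L^2$ with $G'=\calH_{h_\mu'}f$ in the sense of distributions on $\bbR_+$. Such $G$ is unique, and $\Gamma_\mu f=G$.
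\item $\calD_0$ is a core of $\Gamma_\mu$.
\end{enumerate}
\end{theorem}

\subsection{A complement}
The method also removes positivity from Theorem~\ref{thm.4}, a case not covered in \cite{PT}. Let $h:\bbR_+\to\bbC$ be locally absolutely continuous, with $h'$ satisfying \eqref{a1}. Define an operator $\widetilde\Gamma_h$ in $L^2$ by declaring that $\widetilde\Gamma_hf=G$ whenever $f,G\in L^2$ and $G'=\calH_{h'}f$.

\begin{theorem}\label{thm.5}
The operator $\widetilde\Gamma_h$ is closed, $\calD_0$ is a core of it, and $\widetilde\Gamma_h^*=\widetilde\Gamma_{\overline h}$.
\end{theorem}

\subsection{Main ideas of proof}
\mbox{}

\emph{The difference of two shifts.}
We reverse the order of \cite{PT} and begin with Theorem~\ref{thm.4}(ii), since the other statements about $\Gamma_\mu$ and $Q_\mu$ follow from it at once. For $0<a<b$, the operator $S_a-S_b$ maps $\calD$ into $\calD_0$ and multiplies Laplace transforms by $e^{-ax}-e^{-bx}$. This factor is positive, vanishes at the origin and decays exponentially. It therefore controls both ends of $\mu$ at the same time, and the measure need not be split. On the other hand, $S_a-S_b\to I$ weakly as $a\to0$ and $b\to\infty$.

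This is a finite-difference form of the argument of \cite{BS} and of its continuous version \cite[Lemma~3.2]{PT}, in which the factors are $1-x^2$ and $x$ respectively. The cutoff in \cite{MLZ} corresponds to $a=0$. Taking $a>0$ is what allows us to treat infinite measures directly.

\emph{A bounded analytic multiplier.}
Theorem~\ref{thm.3} reduces to an interchange of two integrals that need not converge absolutely. We justify it by dividing Laplace transforms by $1+\eps w$, where $w$ is analytic with a large real part. This device is classical: it is one way of writing a Hardy class function as a quotient of bounded analytic functions, and such quotients are the basis of Sarason's treatment \cite{Sa} of unbounded analytic Toeplitz operators. Bounded analytic multipliers are also moved across a Hankel form in \cite{GP1}. There they are supplied by the invariant subspace theorem, whereas here they are given by a formula.

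\subsection{The structure of the paper}
Section~\ref{sec.c} deals with the positive case and Section~\ref{sec.d} with the non-self-adjoint case. The two sections are independent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The positive case: proof of Theorems~\ref{thm.1}, \ref{thm.2} and \ref{thm.4}}\label{sec.c}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem~\ref{thm.1}(i)}
If $g\in\calD$ and $\supp g\subset[c,\infty)$ with $c>0$, then $\abs{\calL g(x)}\leq Ce^{-cx}$, and so $g\in\Dom Q_\mu$. If $f_n\to f$ in $L^2$ and $\calL f_n\to\Phi$ in $L^2(\mu)$, then $\calL f_n\to\calL f$ pointwise by \eqref{b1}. Hence $\Phi=\calL f$ $\mu$-a.e., and the form is closed. \qed

\subsection{The action of $\Gamma_\mu$ on test functions}
Let $f\in L^2$ and $c>0$; the constants below do not depend on $f$. By \eqref{b1} and $\sqrt xe^{-cx}\leq Ce^{-cx/2}$,
\begin{equation}
\int_0^\infty\abs{h_\mu'(c+s)f(s)}\dd s
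=\int_0^\infty xe^{-cx}(\calL\abs f)(x)\dd\mu(x)\leq C\norm f.
\label{c1}
\end{equation}
In particular, $h_\mu'$ satisfies \eqref{a1}. If $h_\mu$ itself satisfies \eqref{a1}, then Cauchy--Schwarz gives
\begin{equation}
\int_0^\infty\abs{h_\mu(c+s)f(s)}\dd s
=\int_0^\infty e^{-cx}(\calL\abs f)(x)\dd\mu(x)\leq C\norm f.
\label{c2}
\end{equation}

\begin{lemma}\label{lma.c1}
Let $g\in\calD_0$. Then $g\in\Dom\Gamma_\mu$ and
\begin{equation}
\jap{\Gamma_\mu g,f}=\int_0^\infty\calL g\,\overline{\calL f}\dd\mu
\quad\text{for all }f\in L^2.
\label{c3}
\end{equation}
If $h_\mu$ satisfies \eqref{a1}, the same holds for every $g\in\calD$.
\end{lemma}

\begin{proof}
If $g=\varphi'$ with $\varphi\in\calD$, then $\calL g(x)=x\calL\varphi(x)$, so $\abs{\calL g(x)}\leq Cxe^{-cx}$ for some $c>0$. By \eqref{c1}, the integral in \eqref{c3} is a bounded anti-linear functional of $f\in L^2$. It therefore equals $\jap{G,f}$ for some $G\in L^2$. For $f\in\Dom Q_\mu$ it also equals $Q_\mu[g,f]$, whence $g\in\Dom\Gamma_\mu$ and $\Gamma_\mu g=G$. For the last claim, use $\abs{\calL g(x)}\leq Ce^{-cx}$ and \eqref{c2} instead.
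\end{proof}

\subsection{Proof of Theorem~\ref{thm.4}(ii)}
Since $\Gamma_\mu\geq0$, the operator $\Gamma_\mu+I$ is an isomorphism of $\Dom\Gamma_\mu$, with the graph norm, onto $L^2$. So we must show that any $u\in L^2$ orthogonal to $(\Gamma_\mu+I)\calD_0$ is zero.

Fix $0<a<b$. For $g\in\calD$ we have $S_ag-S_bg\in\calD_0$, and so by \eqref{c3}
\begin{equation}
\jap{S_ag-S_bg,u}
=-\int_0^\infty(e^{-ax}-e^{-bx})\,\calL g(x)\,\overline{\calL u(x)}\dd\mu(x).
\label{c4}
\end{equation}
By \eqref{b1} and the inequality $0\leq e^{-ax}-e^{-bx}\leq(b-a)xe^{-ax}$, the integral is bounded in modulus by
\[
\tfrac12(b-a)h_\mu(a)\norm g\norm u
\]
for every $g\in L^2$. Hence \eqref{c4} extends by continuity to all $g\in L^2$. Taking $g=u$, we obtain
\[
\jap{S_au,u}-\jap{S_bu,u}\leq0.
\]
Now $\jap{S_au,u}\to\norm u^2$ as $a\to0$, while $\jap{S_bu,u}=\jap{u,S_b^*u}\to0$ as $b\to\infty$. Thus $u=0$. \qed

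\subsection{Proof of Theorems~\ref{thm.1}(ii) and \ref{thm.2}(ii)}
The graph norm of $\Gamma_\mu$ dominates the form norm, and $\Dom\Gamma_\mu$ is dense in $\Dom Q_\mu$. So the core $\calD_0$, and with it the larger space $\calD$, is dense in $\Dom Q_\mu$. If $h_\mu$ satisfies \eqref{a1}, then $\calD_0\subset\calD\subset\Dom\Gamma_\mu$ by Lemma~\ref{lma.c1}, so $\calD$ is a core too. \qed

\subsection{Proof of Theorems~\ref{thm.4}(i) and \ref{thm.2}(i)}
Let $f,G\in L^2$. As $\Gamma_\mu$ is self-adjoint, the statement ``$f\in\Dom\Gamma_\mu$ and $\Gamma_\mu f=G$'' is equivalent to
\begin{equation}
\jap{f,\Gamma_\mu g}=\jap{G,g}\quad\text{for all $g$ in a given core.}
\label{c5}
\end{equation}
Take the core $\calD_0$ and write $g=\varphi'$ with $\varphi\in\calD$. By \eqref{c3} and Fubini's theorem, which applies by \eqref{c1},
\[
\jap{f,\Gamma_\mu\varphi'}
=\int_0^\infty x\,\calL f(x)\,\overline{\calL\varphi(x)}\dd\mu(x)
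=-\int_0^\infty(\calH_{h_\mu'}f)(t)\,\overline{\varphi(t)}\dd t.
\]
Thus \eqref{c5} says that $G'=\calH_{h_\mu'}f$. This equation determines $G$, because $L^2$ contains no non-zero constants. This proves Theorem~\ref{thm.4}(i).

If $h_\mu$ satisfies \eqref{a1}, take the core $\calD$. By \eqref{c3} and \eqref{c2}, we find in the same way that $\jap{f,\Gamma_\mu g}=\int_0^\infty(\calH_{h_\mu}f)\,\overline g\dd t$. Now \eqref{c5} says that $G=\calH_{h_\mu}f$, which proves Theorem~\ref{thm.2}(i). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The non-self-adjoint case: proof of Theorems~\ref{thm.3} and \ref{thm.5}}\label{sec.d}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Interchanging the integrals}
We write
\[
(f,g)=\int_0^\infty f(t)g(t)\dd t,\qquad (f*g)(t)=\int_0^tf(s)g(t-s)\dd s.
\]
Let $H^2$ be the Hardy class of functions $\Phi$ analytic in $\Re z>0$ with
\[
\norm{\Phi}_{H^2}^2=\sup_{x>0}\frac1{2\pi}\int_\bbR\abs{\Phi(x+iy)}^2\dd y<\infty.
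\]
We need two textbook facts \cite[Chapter~11]{Duren}. First, $\calL$ is an isometry of $L^2$ onto $H^2$ (the Paley--Wiener theorem). Second, each $\Phi\in H^2$ is the Poisson integral of its boundary values $\Phi(iy)$, which are square integrable.

\begin{lemma}\label{lma.d1}
Let $k,f,g\in L^2$ be such that $\calH_kf$ and $\calH_kg$ are in $L^2$. Then
\[
(\calH_kf,g)=(f,\calH_kg).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: bounded Laplace transforms.}
We claim that if $\varphi\in L^2$ and $\abs{\calL\varphi(z)}\leq M$ for $\Re z>0$, then $f*\varphi\in L^2$ and
\begin{equation}
(\calH_kf,\varphi)=(k,f*\varphi).
\label{d1}
\end{equation}
For $\delta>0$, the function $\varphi_\delta(t)=e^{-\delta t}\varphi(t)$ is in $L^1$, so \eqref{d1} holds for $\varphi_\delta$ by Fubini's theorem. The Laplace transform of $f*\varphi_\delta$ is $\calL f(z)\calL\varphi(z+\delta)$, and so $\norm{f*\varphi_\delta}\leq M\norm f$. As $\delta\to0$, we have $\varphi_\delta\to\varphi$ in $L^2$. Hence $f*\varphi_\delta\to f*\varphi$ uniformly and, by the norm bound, weakly in $L^2$. Since $k$ and $\calH_kf$ are in $L^2$, we can pass to the limit, and the claim follows. It also holds with $g$ in place of $f$.

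\emph{Step 2: the multiplier.}
For $\Re z>0$, set
\[
w(z)=\frac1\pi\int_\bbR\frac{\abs{\calL f(iy)}+\abs{\calL g(iy)}}{z-iy}\dd y.
\]
The numerator is in $L^2(\bbR)$, so $w$ is analytic. Its real part is the Poisson integral of the numerator, and so $\Re w\geq\abs{\calL f}+\abs{\calL g}$. For $\eps>0$ we have $\abs{1+\eps w}\geq1+\eps\Re w\geq1$. By the Paley--Wiener theorem, there are $f_\eps,g_\eps\in L^2$ with
\[
\calL f_\eps=\frac{\calL f}{1+\eps w},\qquad
\calL g_\eps=\frac{\calL g}{1+\eps w},
\]
and $\norm{f_\eps}\leq\norm f$, $\norm{g_\eps}\leq\norm g$. Both transforms are bounded by $1/\eps$, so Step~1 applies to $f_\eps$ and $g_\eps$. Moreover $f*g_\eps=g*f_\eps$, since the two sides have the same Laplace transform. Therefore
\[
(\calH_kf,g_\eps)=(k,f*g_\eps)=(k,g*f_\eps)=(\calH_kg,f_\eps).
\]
As $\eps\to0$, we have $\calL f_\eps\to\calL f$ and $\calL g_\eps\to\calL g$ pointwise. The exponentials $e^{-zt}$ span a dense subspace of $L^2$, so $f_\eps\to f$ and $g_\eps\to g$ weakly. Passing to the limit completes the proof.
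\end{proof}

\subsection{Proof of Theorem~\ref{thm.3}}\label{sec.d2}
For $f\in L^2$ and $g\in\calD$ with $\supp g\subset[c,\infty)$, $c>0$, we have
\[
\int_0^\infty\!\!\int_0^\infty\abs{h(t+s)f(s)g(t)}\dd s\dd t
\leq\norm h_{L^2(c,\infty)}\norm f\norm g_{L^1}.
\]
It follows that $\calH_hg\in L^2$ and, by Fubini's theorem,
\begin{equation}
\jap{\calH_hg,f}=\int_0^\infty g\,\overline{\calH_{\overline h}f}\dd t.
\label{d2}
\end{equation}
In other words, $\calD\subset\Dom\Gamma_h$, and the restriction $A=\Gamma_h|_\calD$ has the adjoint $A^*=\Gamma_{\overline h}$. Exchanging $h$ and $\overline h$, we see that $\Gamma_h$ is an adjoint operator, which proves (i).

Let $f,g\in\Dom\Gamma_h$ and $a>0$. The function $k(t)=h(t+a)$ is in $L^2$, and $\calH_kf=S_a^*\Gamma_hf$, $\calH_kg=S_a^*\Gamma_hg$. Applying Lemma~\ref{lma.d1} and letting $a\to0$, we obtain
\begin{equation}
(\Gamma_hf,g)=(f,\Gamma_hg).
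\label{d3}
\end{equation}
Complex conjugation maps the graph of $\Gamma_h$ onto that of $\Gamma_{\overline h}$, so \eqref{d3} means that $\Gamma_{\overline h}\subset\Gamma_h^*$. Thus
\[
\Gamma_{\overline h}\subset\Gamma_h^*\subset A^*=\Gamma_{\overline h}.
\]
This proves (iii). It also shows that the closure of $A$ is $A^{**}=\Gamma_h^{**}=\Gamma_h$, which is (ii). \qed

\subsection{Proof of Theorem~\ref{thm.5}}
For $\varphi\in\calD$ we have $\calH_{h'}\varphi\in L^2$ and $(\calH_{h'}\varphi)'=-\calH_{h'}\varphi'$. Hence $\calD_0\subset\Dom\widetilde\Gamma_h$ and $\widetilde\Gamma_h\varphi'=-\calH_{h'}\varphi$. By \eqref{d2} with $h'$ in place of $h$, the adjoint of $\widetilde\Gamma_h|_{\calD_0}$ is $\widetilde\Gamma_{\overline h}$.

For $0<a<b$, the function
\[
k(t)=h(t+a)-h(t+b)=-\int_a^bh'(t+r)\dd r
\]
is in $L^2$. If $f\in\Dom\widetilde\Gamma_h$, then integrating $(\widetilde\Gamma_hf)'=\calH_{h'}f$ over $(t+a,t+b)$ gives
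\[
\calH_kf=(S_a^*-S_b^*)\widetilde\Gamma_hf\in L^2.
\]
We apply Lemma~\ref{lma.d1} and let $a\to0$ and $b\to\infty$. This yields \eqref{d3} for $\widetilde\Gamma_h$, and the proof ends as in Section~\ref{sec.d2}. \qed

\end{document}
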